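\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\Der}{\operatorname{Der}}

\begin{document}
\title{On formally equivalent log symplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two holomorphic log symplectic germs which are formally isomorphic are holomorphically isomorphic. The degeneracy divisor may have arbitrary singularities, the ambient space need only be normal, and no Diophantine condition is required. A similar result holds in any corank for Poisson structures with a transverse commuting family of symmetries. The statement fails as soon as the Pfaffian is allowed a double factor.
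\end{abstract}

\section{Introduction}

A {\bf Poisson structure} on a complex space $X$ is a Lie bracket $\{\cdot,\cdot\}$ on holomorphic functions which is a derivation in each argument. At a smooth point it is given by a bivector field
$$
P=\sum_{i<j}\{x_i,x_j\}\,\partial_{x_i}\wedge\partial_{x_j}.
$$
A vector field is {\bf Poisson} if it is a derivation of the bracket. The Hamiltonian fields $\{\cdot,h\}$ are examples.

Weinstein's splitting theorem \cite{We} reduces the local study of a Poisson manifold to that of a bracket vanishing at a point. One then looks for a formal normal form, and asks whether a convergent transformation reaches it. J.~Conn \cite{Co} obtained a convergent linearization for semisimple linear parts, and J.-P.~Dufour and N.~T.~Zung \cite{DZu} did so for $\mathfrak{aff}(n)$. For nonresonant linear parts \cite{DZh} and for diagonal quadratic parts \cite{DW,L1}, the convergence theorems assume a Diophantine condition. P.~Lohrmann \cite{L2} studied structures with a polynomial normal form whose normalizing series diverge in general. This leads to the following problem: {\it for which Poisson germs does formal equivalence imply holomorphic equivalence?}

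In dimension $2r$, the coefficient of $P^r$ is called the {\bf Pfaffian} of $P$. The structure is {\bf log symplectic} \cite{Go} if its Pfaffian is nonzero and has no multiple factor. The zero divisor $D$ of the Pfaffian can be very singular: this happens for Hilbert schemes of Poisson surfaces and for the elliptic brackets of Feigin and Odesskii.

The earlier results on such germs restrict the singularities. Plane germs are treated in \cite[Appendix 14]{Ar}. B.~Pym \cite{Py} applied Moser's method to logarithmic forms and found normal forms at elliptic singular points of $D$. M.~Matviichuk, B.~Pym and T.~Schedler \cite{MPS} gave a normal form when $D$ has normal crossings. They also showed that the local Poisson cohomology can be infinite dimensional even in that case. When $X$ is singular and $D$ is empty, a Darboux theorem is known for quotient singularities \cite{Na} and, more recently, for all symplectic singularities \cite[Theorem A.1]{XZG}.

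In this article we solve the problem above for {\it all} log symplectic germs, on any normal space. Every formal isomorphism can be approximated, to any order, by holomorphic ones. We extend this to positive corank in the presence of symmetries, and we show that the result cannot be extended to Pfaffians with a double factor.

We use Artin's theorem \cite{Art} to match the two divisors. We then use Moser's method \cite{Mo}, in the logarithmic and singular forms found in \cite{Py,Na,XZG}, to match the two brackets. The new step lies between these two. We show that a logarithmic $2$-form which has a formal logarithmic primitive has a convergent one, whatever the divisor (Proposition \ref{prim}).

\subsection{Notation}

Let $(X,0)\subset(\C^\nu,0)$ be a germ of normal complex space of dimension $n$. We write:
\begin{itemize}
\item $\cO$ for its local ring, $\m$ for the maximal ideal, and $x_1,\dots,x_\nu\in\m$ for the coordinates;
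\item $\hO$ for the completion of $\cO$, and $\widehat F=F\otimes_\cO\hO$ for a finite $\cO$-module $F$;
\item $\Der$ for the module of derivations of $\cO$, that is, of holomorphic vector fields on $X$.
\end{itemize}
The objects attached to a second germ $X'$ carry a prime.

The ring $\cO$ is excellent. Hence $\hO$ is a normal domain, and radical ideals of $\cO$ generate radical ideals of $\hO$ \cite[Chapter 13]{Ma}. Moreover $\hO$ is faithfully flat over $\cO$. In particular $F_2\cap\widehat F_1=F_1$ for finite modules $F_1\subset F_2$.

We recall Artin's theorem \cite{Art}. If a finite system $f(x,y)=0$, with $f$ convergent, has a formal solution $\hat y(x)$ without constant term, then for every $N$ it has a convergent solution which agrees with $\hat y$ up to order $N$.

\subsection{Logarithmic forms}\label{logforms}

Let $D\subset X$ be a reduced Weil divisor, possibly empty, with ideal $I\subset\cO$. Following K.~Saito \cite{Sa}, put
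$$
\Theta=\{v\in\Der : v(I)\subset I\},\qquad L^p=\operatorname{Hom}_\cO(\Lambda^p\Theta,\cO).
$$
We also need the fields and forms on $X\times\C^q$ which are invariant under translations of the coordinates $t_1,\dots,t_q$ of $\C^q$:
$$
\cT=\Theta\oplus\bigoplus_{i=1}^q\cO\,\partial_{t_i},\qquad \cL^p=\operatorname{Hom}_\cO(\Lambda^p\cT,\cO).
$$
Thus $\cL^1=L^1\oplus\bigoplus_i\cO\,dt_i$.

Since $X$ is normal, membership in any of these modules can be tested at general points of prime divisors; in other words, they are reflexive. The module $\Theta$ is defined by linear equations in $v(x_1),\dots,v(x_\nu)$. By flatness, $\widehat\Theta$ is therefore the module of derivations of $\hO$ which preserve $\widehat I$, and $\widehat\cL^p=\operatorname{Hom}(\Lambda^p\widehat\cT,\hO)$. Cartan's formula defines the exterior derivative on $\cL^\bullet$ and on $\widehat\cL^\bullet$, and
\begin{equation}\label{dorder}
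d(\m^k\widehat\cL^p)\subset\m^{k-1}\widehat\cL^{p+1}\qquad(k\geq1).
\end{equation}

\section{Setting and first reductions}

Let $P$ be a Poisson structure on $(X,0)$, and let $V=(V_1,\dots,V_q)$ be a family of holomorphic vector fields, with $n=2r+q$. {\bf We consider the following hypotheses (H)}:
\begin{itemize}
\item[(H1)] the $V_i$ are Poisson vector fields and commute with each other;
\item[(H2)] on the smooth part of $X$, the $n$-vector $P^r\wedge V_1\wedge\dots\wedge V_q$ is not identically zero, and its zero divisor is reduced.
\end{itemize}
We denote by $D$ the closure of this divisor. When $q=0$ and (H2) holds, we say that $(X,P)$ is {\bf log symplectic}. For torus actions, (H2) is closely related to the notion of $\mathbb T$-log-symplectic structure of \cite{LM}.

By (H1), the bivector $\widetilde P=P+\sum_iV_i\wedge\partial_{t_i}$ is a Poisson structure on $X\times\C^q$. The corresponding bracket on $\cO[t]$ extends that of $\cO$ by
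$$
\{a,t_i\}=V_i(a),\qquad\{t_i,t_j\}=0.
$$
Up to a nonzero constant, the Pfaffian of $\widetilde P$ is the coefficient of the $n$-vector in (H2).

\begin{defi}
An isomorphism of algebras $\Phi:\cO'[t]\to\cO[t]$ is {\bf admissible} if it restricts to an isomorphism $\sigma:\cO'\to\cO$ and satisfies $\Phi(t_i)=t_i+h_i$ with $h_i\in\m$. It is an {\bf equivalence} between $(X,P,V)$ and $(X',P',V')$ if, in addition, it preserves the brackets. Formal admissible maps and formal equivalences are defined in the same way, with $\hO$ and $\hO'$. Two such maps are congruent modulo $\m^k$ if their values on $\cO'$ and on the $t_i$ are.
\end{defi}

Explicitly, $\Phi$ is an equivalence when $\sigma$ is a Poisson isomorphism and
$$
\sigma V_i'\sigma^{-1}=V_i+\{\cdot,h_i\},\qquad V_j(h_i)-V_i(h_j)+\{h_i,h_j\}=0.
$$
For $q=0$, an equivalence is just a Poisson isomorphism.

Under (H), let $\omega$ be the meromorphic $2$-form inverse to $\widetilde P$. It is closed, and its coefficients do not depend on $t$. The following lemma is standard on manifolds \cite{Go,Py}.

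\begin{lemm}\label{nondeg}
Under (H), the form $\omega$ belongs to $\cL^2$, and the map $\omega^\flat:\cT\to\cL^1$, $v\mapsto i_v\omega$, is bijective.
\end{lemm}

\begin{proof}
By reflexivity, it is enough to check both statements at a general point of each prime divisor. There $X$ is smooth, and there is nothing to prove outside $D$.

At a general point of $D\times\C^q$, the Pfaffian of $\widetilde P$ vanishes to order one. By the splitting theorem, $\widetilde P$ is the product of a symplectic structure and a structure in $2s$ variables which vanishes at the point. The Pfaffian of the latter has order at least $s$, so $s=1$. We may thus write this factor as $xu\,\partial_x\wedge\partial_y$, with $u$ a unit. Replacing $y$ by $\int_0^y u^{-1}dy$, we get $x\,\partial_x\wedge\partial_y$. Hence $\omega$ is the sum of $\pm\,x^{-1}dx\wedge dy$ and a symplectic form in the other variables. This is a perfect pairing on the vector fields tangent to $\{x=0\}$.
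\end{proof}

\begin{lemm}\label{divisor}
Let two triples satisfying (H1) be formally equivalent. If one of them satisfies (H2), so does the other, and every formal equivalence sends $\widehat I'$ onto $\widehat I$.
\end{lemm}

\begin{proof}
Let $J\subset\cO$ be the ideal generated by the minors of size $n+q$ of the matrix of brackets of $x_1,\dots,x_\nu,t_1,\dots,t_q$. At smooth points it is generated by the square of the Pfaffian of $\widetilde P$. Thus (H2) says that $J$ is nonzero and has order at most $2$ at every prime of height one. In that case $I$ is the intersection of the primes of height one containing $J$.

By the chain rule, $\widehat J$ is generated by all the determinants $\det(\{a_i,b_j\})$ of size $n+q$, with $a_i,b_j\in\hO+\sum_k\C t_k$. So a formal equivalence sends $\widehat J'$ onto $\widehat J$. In particular $J$ and $J'$ are both nonzero.

By flatness, the primes $\hat{\mathfrak p}$ of height one containing $\widehat J$ are exactly the minimal primes of the ideals $\mathfrak p\hO$, where $\mathfrak p\supset J$ has height one. Since $\mathfrak p\hO$ is radical, the order of $\widehat J$ at $\hat{\mathfrak p}$ equals the order of $J$ at $\mathfrak p$. Hence (H2) can be read from $\widehat J$. Since $\widehat I$ is radical, it is the intersection of these primes $\hat{\mathfrak p}$, so it too is determined by $\widehat J$.
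\end{proof}

An admissible map which sends $I'$ onto $I$ induces isomorphisms $\cT'\to\cT$ and $\cL'^{\,p}\to\cL^p$, compatible with $d$. It is an equivalence if and only if it sends $\omega'$ to $\omega$. The same holds for formal maps.

\begin{lemm}\label{reduction}
Let $\widehat\Phi$ be a formal equivalence between two triples satisfying (H), and let $\ell\geq2$. There exist a holomorphic admissible map $\Psi$, congruent to $\widehat\Phi$ modulo $\m^\ell$ and sending $I'$ onto $I$, and a form $\hat\beta\in\m^\ell\widehat\cL^1$, such that
$$
\omega-\Psi(\omega')=d\hat\beta.
$$
\end{lemm}

\begin{proof}
Embed $\cT$ in $\cO^{\nu+q}$ by evaluating a vector field on the $x_j$ and the $t_i$. By the Artin--Rees lemma, there is an $N\geq\ell$ with the following property: every element of $\widehat\cT$ whose values on these functions lie in $\m^N\hO$ belongs to $\m^\ell\widehat\cT$.

Write $\widehat\Phi=(\hat\sigma,\hat h)$. The conditions that a map of the ambient spaces send $X$ into $X'$ and $D$ into $D'$ are analytic equations in the components of the map and in some auxiliary multipliers. By Lemma \ref{divisor}, they have a formal solution inducing $\hat\sigma$. Artin's theorem gives a morphism $\psi:\cO'\to\cO$, congruent to $\hat\sigma$ modulo $\m^N$, with $\psi(I')\subset I$.

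The endomorphism $\psi\hat\sigma^{-1}$ of $\hO$ is the identity modulo $\m^2$, so it is surjective. A surjective endomorphism of a Noetherian ring is injective. Applying this to $\hO$ and to $\hO/\widehat I$, we see that $\psi$ is an isomorphism and that $\psi(I')=I$. Choose $h_i\in\m$ congruent to $\hat h_i$ modulo $\m^N$, and put
$$
\Psi=(\psi,h),\qquad\omega_1=\Psi(\omega'),\qquad\tau=\widehat\Phi\Psi^{-1}.
$$
Then $\tau$ preserves $\widehat I$, is congruent to the identity modulo $\m^N$, and satisfies $\tau(\omega_1)=\omega$.

The series $\xi=\log\tau$ converges in the $\m$-adic topology and defines a derivation of $\hO[t]$. This derivation preserves $\widehat I$, and it sends $\hO$ and the $t_i$ into $\m^N\hO$. Hence $\xi\in\m^\ell\widehat\cT$.

By \eqref{dorder}, the Lie derivative $\mathrm L_\xi=d\,i_\xi+i_\xi d$ sends $\m^k\widehat\cL^p$ into $\m^{k+1}\widehat\cL^p$. So $\exp\mathrm L_\xi$ is well defined. It is multiplicative, commutes with $d$, and agrees with $\tau$ on $\hO$ and on the $dt_i$. The modules $\widehat\cL^p$ are torsion free and generically generated by products of differentials, so $\exp\mathrm L_\xi=\tau$ on all forms. Since $\omega_1$ is closed, we obtain $\omega-\omega_1=d\hat\beta$ with
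$$
\hat\beta=\sum_{j\geq0}\frac{1}{(j+1)!}\,\mathrm L_\xi^{\,j}(i_\xi\omega_1)\in\m^\ell\widehat\cL^1.\qedhere
$$
\end{proof}

\section{Main results}

\begin{theo}\label{th1}
Let $(X,P)$ and $(X',P')$ be germs of normal complex spaces with holomorphic Poisson structures, one of which is {\bf log symplectic}. Let $\hat\sigma:\hO'\to\hO$ be a formal Poisson isomorphism. Then, for every $\ell$, there is a {\bf holomorphic} Poisson isomorphism $\cO'\to\cO$ congruent to $\hat\sigma$ modulo $\m^\ell$.
\end{theo}

The series $\hat\sigma$ itself may diverge, since one can compose it with the flow of a divergent Hamiltonian.

\begin{coro}\label{c1}
Let $P$ be a holomorphic Poisson structure on $(\C^{2r},0)$ whose homogeneous part of lowest degree has a nonzero square-free Pfaffian. If a formal normal form of $P$ converges, for instance if it is polynomial, then a holomorphic change of coordinates brings $P$ to this normal form.
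\end{coro}

Indeed, a germ of function whose initial form is square-free has no multiple factor.

\begin{rem}
Corollary \ref{c1} applies when the quadratic part is
$$
P_A=\sum_{i<j}a_{ij}\,x_ix_j\,\partial_{x_i}\wedge\partial_{x_j},
$$
the linear part is zero, and the skew-symmetric matrix $A=(a_{ij})$ is invertible. The normal form may contain resonant terms, and the Diophantine condition of \cite{L1} is not needed. Similarly, Theorem \ref{th1} shows that Bruno's condition is not needed to reach the normal form of \cite{DZh} when that normal form is generically symplectic. In the latter case $D$ has normal crossings, and the conclusion can also be drawn from \cite{MPS}.
\end{rem}

Theorem \ref{th1} is the case $q=0$ of the next statement.

\begin{theo}\label{th2}
Let $(X,P,V)$ and $(X',P',V')$ satisfy (H1) with the same $q$, and assume that one of them satisfies (H2). Then every formal equivalence between them is congruent, modulo any given power of $\m$, to a holomorphic equivalence. In particular, if they are formally equivalent, then $P$ and $P'$ are holomorphically isomorphic.
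\end{theo}

\begin{coro}\label{c2}
Let $A$ be a complex skew-symmetric matrix of size $n$ and rank $2r=n-q$. Assume that $AQ\neq0$ for every nonzero $Q\in\mathbb Z^n$ whose entries are nonnegative, except perhaps one equal to $-1$. Let $P$ be a holomorphic Poisson structure on $(\C^n,0)$ formally isomorphic to $P_A$. Then $P$ is holomorphically isomorphic to $P_A$ {\bf if and only if} it admits $q$ commuting holomorphic Poisson vector fields such that $P^r\wedge V_1\wedge\dots\wedge V_q\not\equiv0$.
\end{coro}

For $q=1$, a single Poisson vector field which is not everywhere tangent to the symplectic leaves is enough, however small the numbers $\|AQ\|$ may be. This is a Poisson counterpart of the criteria of Bruno and Walcher \cite{BW} and of Zung \cite{Zu}, where symmetries force the convergence of the normalization of a vector field.

The hypothesis on the Pfaffian in Theorem \ref{th1} cannot be weakened to allow double factors.

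\begin{theo}\label{th3}
On $\C^4$ with coordinates $(x,y,u,v)$, put
$$
Z_\varepsilon=(u-2uv+\varepsilon v^2)\,\partial_u+v^2\partial_v,\qquad
P_\varepsilon=x\,\partial_u\wedge\partial_v+(x\partial_x+Z_\varepsilon)\wedge\partial_y .
$$
Then $P_0$ and $P_1$ are Poisson structures with Pfaffian $x^2$, up to a constant. Their germs at the origin are formally isomorphic, but not holomorphically isomorphic.
\end{theo}

\begin{rem}\label{real}
Theorems \ref{th1} and \ref{th2} hold, with real analytic equivalences, for real analytic data on $(\mathbb R^n,0)$ whose complexifications satisfy their hypotheses. In particular, two such log symplectic germs which are $C^\infty$ isomorphic are analytically isomorphic.
\end{rem}

\section{Convergent primitives of logarithmic forms}

In this section $D$ is any reduced divisor in a normal germ $X$, and we use the notation of Section \ref{logforms}. Our aim is the following statement.

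\begin{prop}\label{prim}
Let $\hat\beta\in\widehat\cL^1$ be such that $d\hat\beta\in\cL^2$. For every $\ell$, there is a form $\beta\in\cL^1$ with
$$
d\beta=d\hat\beta,\qquad\beta-\hat\beta\in\m^\ell\widehat\cL^1.
$$
\end{prop}

We first find a convergent primitive with poles of arbitrary order, and then remove the unwanted poles. The first step rests on the comparison theorem for regular singularities.

\begin{theo}[\cite{De,KK}]\label{comp}
Let $G\in\C\{z_1,\dots,z_n\}$ be nonzero, and let $M$ be a flat meromorphic connection near $0\in\C^n$ with poles along $\{G=0\}$. Assume that, near a general point of each component of $\{G=0\}$, the connection has a logarithmic pole in some basis of $M$. Then the inclusion of the de Rham complex of the stalk $M_0$ into that of $\C[[z]]\otimes_{\C\{z\}}M_0$ induces an isomorphism in cohomology.
\end{theo}

Here the hypothesis implies that $M$ is a regular holonomic $\mathcal D$-module (\cite[II, Th\'eor\`eme 4.1]{De}, \cite{KK}; see also \cite{Me}). For any regular holonomic module $\mathcal N$, the maps $\operatorname{Ext}^j_{\mathcal D}(\mathcal N_0,\C\{z\})\to\operatorname{Ext}^j_{\mathcal D}(\mathcal N_0,\C[[z]])$ are bijective \cite[Chapter VI]{KK}. The statement above is the case where $\mathcal N$ is the dual of $M$.

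Choose a finite map $z:(X,0)\to(\C^n,0)$. Choose a nonzero $G\in\C\{z\}$ which vanishes at $0$, on the branch locus, and on the images of $D$ and of the singular locus of $X$. Put $g=G\circ z$. The fields $\partial_{z_i}$ lift to a basis of $\Der[1/g]=\Theta[1/g]$. Therefore
$$
M^p:=L^p[1/g]=\bigoplus_{i_1<\dots<i_p}\cO[1/g]\,dz_{i_1}\wedge\dots\wedge dz_{i_p}.
$$
We define $\widehat M^p=\widehat L^p[1/g]$ in the same way.

\begin{lemm}\label{acyclic}
The complex $\widehat M^\bullet/M^\bullet$ is acyclic.
\end{lemm}

\begin{proof}
The complex $M^\bullet$ is the de Rham complex of the stalk of the meromorphic connection $z_*\cO_X[1/G]$. Since $\hO=\C[[z]]\otimes_{\C\{z\}}\cO$, the complex $\widehat M^\bullet$ is its formal counterpart. Above a general point of $\{G=0\}$, the space $X$ is smooth and each sheet of $z$ has the form $(w,w')\mapsto(w^e,w')$. In the bases $1,w,\dots,w^{e-1}$ of the sheets, the connection has a logarithmic pole. So Theorem \ref{comp} applies.
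\end{proof}

The next lemma carries out the second step. Its point is that the leading polar term of a function is recovered from the differential by solving {\it linear equations over $\cO$}.

\begin{lemm}\label{poles}
Let $\gamma\in M^1$ and $\hat a\in\hO[1/g]$ be such that $\gamma+d\hat a\in\widehat L^1$. Then $\hat a\in\cO[1/g]+\hO$.
\end{lemm}

\begin{proof}
Let $E$ be the reduced divisor underlying $\{g=0\}$, and let $I_E$ be its ideal. For $m\geq0$, let $F_m$ be the finite $\cO$-module of meromorphic functions with poles of order at most $m$ along $E$ and no other poles. Then $F_0=\cO$ by normality, $\bigcup_m F_m=\cO[1/g]$, and $\bigcup_m\widehat F_m=\hO[1/g]$.

Let $v_1,\dots,v_e$ generate the module $I_E\Der$. These fields belong to $\Theta$, because $D\subset E$. Looking at general points of $E$, we see that they preserve each $F_m$. For $m\geq1$, define
$$
s:F_m\longrightarrow(F_m/F_{m-1})^e,\qquad s(a)=\bigl(v_j(a)\bmod F_{m-1}\bigr)_{1\leq j\leq e}.
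$$
For $b\in\cO$ we have
$$
v_j(ba)-b\,v_j(a)=a\,v_j(b)\in I_EF_m\subset F_{m-1}.
$$
Hence $s$ is {\bf $\cO$-linear}.

Its kernel is $F_{m-1}$. Indeed, suppose that $a$ has a pole of order exactly $m$ along a component of $E$. Near a general point of this component, choose coordinates in which it is given by $w=0$. The field $w\partial_w$ is a combination of the $v_j$ there, and $w\partial_w a$ has a pole of order exactly $m$. So $s(a)\neq0$.

The same formula defines a map $\hat s:\widehat F_m\to(\widehat F_m/\widehat F_{m-1})^e$. It is $\hO$-linear by the same computation, so $\hat s=s\otimes\hO$. Faithful flatness now gives two facts:
\begin{enumerate}
\item the kernel of $\hat s$ is $\widehat F_{m-1}$;
\item an element of $(F_m/F_{m-1})^e$ which lies in the image of $\hat s$ lies in the image of $s$.
\end{enumerate}

We argue by induction on an integer $m$ such that $\hat a\in\widehat F_m$. There is nothing to prove for $m=0$. If $m\geq1$, the hypothesis gives
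$$
\gamma(v_j)+v_j(\hat a)\in\hO\subset\widehat F_{m-1}\qquad(1\leq j\leq e).
$$
Hence $\gamma(v_j)\in\widehat F_m\cap\cO[1/g]=F_m$, and $\hat s(\hat a)$ is the class of $(-\gamma(v_j))_j$. By the second fact, there is an $a\in F_m$ with $s(a)=\hat s(\hat a)$. By the first, $\hat a-a\in\widehat F_{m-1}$. The induction hypothesis applies to the pair $(\gamma+da,\ \hat a-a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prim}]
Write $\hat\beta=\hat\beta_0+\sum_ib_i\,dt_i$, with $\hat\beta_0\in\widehat L^1$ and $b_i\in\hO$. By hypothesis, $d\hat\beta_0$ and the $db_i$ are convergent.

Lemma \ref{acyclic} in degree $0$ gives $b_i\in\cO[1/g]\cap\hO=\cO$. In degree $1$ it gives
$$
\hat\beta_0=\gamma+d\hat a,\qquad\gamma\in M^1,\quad\hat a\in\hO[1/g].
$$
By Lemma \ref{poles}, and because $\hO=\cO+\m^{\ell+1}\hO$, we can write $\hat a=a+\hat c$ with $a\in\cO[1/g]$ and $\hat c\in\m^{\ell+1}\hO$. The form $\gamma+da=\hat\beta_0-d\hat c$ belongs to both $M^1$ and $\widehat L^1$. Its values on $\Theta$ thus lie in $\cO[1/g]\cap\hO=\cO$, so it belongs to $L^1$.

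Therefore $\beta=\hat\beta-d\hat c$ belongs to $\cL^1$. It has the required properties by \eqref{dorder}.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

It suffices to prove Theorem \ref{th2}. Let $\widehat\Phi$ be a formal equivalence, and let $\ell\geq2$. By Lemma \ref{divisor}, both triples satisfy (H).

Take $\Psi$ and $\hat\beta$ as in Lemma \ref{reduction}. The form $d\hat\beta=\omega-\Psi(\omega')$ is convergent. Proposition \ref{prim} then gives a form $\beta\in\cL^1\cap\m^\ell\widehat\cL^1=\m^\ell\cL^1$ with $d\beta=d\hat\beta$. Put
$$
\omega_s=\omega-s\,d\beta,\qquad\text{so that}\quad\omega_0=\omega,\quad\omega_1=\Psi(\omega').
$$

We now solve Moser's equation $i_{v_s}\omega_s=\beta$. Since $d\beta\in\m\cL^2$, Lemma \ref{nondeg} shows that the endomorphism $B=(\omega^\flat)^{-1}\circ(d\beta)^\flat$ of $\cT$ takes its values in $\m\cT$. Fix generators $e_1,\dots,e_k$ of $\cT$ and write
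$$
Be_j=\sum_ib_{ij}e_i,\qquad(\omega^\flat)^{-1}\beta=\sum_jw_je_j,\qquad b_{ij}\in\m,\quad w_j\in\m^\ell.
$$
The matrix $1-sb$ is invertible on one neighbourhood of $0$ for all $|s|<2$. Hence
$$
v_s=\sum_j\bigl((1-sb)^{-1}w\bigr)_j\,e_j
$$
is holomorphic in $s$ and on this neighbourhood, and it belongs to $\m^\ell\cT$. It satisfies $(1-sB)v_s=(\omega^\flat)^{-1}\beta$, which is Moser's equation.

Lift the $e_j$, the $b_{ij}$ and the $w_j$ to the ambient space $\C^\nu$, the lifts of the $w_j$ vanishing to order $\ell$. We get a time-dependent holomorphic vector field on $(\C^\nu,0)\times\C^q$. It is invariant under translations in $t$, is tangent to $X\times\C^q$ and to $D\times\C^q$, and vanishes to order $\ell$ along $\{0\}\times\C^q$. Its flow is therefore defined for $0\leq s\leq1$ near $\{0\}\times\C^q$. On $X\times\C^q$ it has the form
$$
f_s(x,t)=(\varphi_s(x),\,t+h_s(x)),
$$
where $\varphi_s$ is an automorphism of $(X,D)$ congruent to the identity modulo $\m^\ell$, and $h_s\equiv0$ modulo $\m^\ell$.

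Over the smooth part of $X\setminus D$ we have
$$
\frac{d}{ds}f_s^*\omega_s=f_s^*\bigl(d\,i_{v_s}\omega_s-d\beta\bigr)=0.
$$
Thus $f_1^*\omega_1=\omega$. The admissible map $f_1^*\circ\Psi$ sends $\omega'$ to $\omega$, so it is a holomorphic equivalence. It is congruent to $\widehat\Phi$ modulo $\m^\ell$. This proves the theorem.\qed

\medskip
For real data (Remark \ref{real}), we apply Artin's theorem over $\mathbb R$, so that $\Psi$ and $\hat\beta$ are real. We then replace $\beta$ by its real part. The solution $v_s$ of Moser's equation is unique, so it is real for real $s$.

\begin{proof}[Proof of Corollary \ref{c2}]
Put $\xi_i=x_i\partial_{x_i}$, and write $\xi(w)=\sum_iw_i\xi_i$ for $w\in\C^n$. The condition is necessary: for $P_A$ itself, take $V_i=\xi(w^i)$, where $w^1,\dots,w^q$ span a complement of the image of $A$.

For the converse, we first determine the formal Poisson vector fields of $P_A$. A formal vector field is a sum of terms $x^Q\xi(w)$. In each term, either $Q\in\mathbb N^n$, or $Q$ has a single negative entry $Q_j=-1$ and $w$ is a multiple of the $j$-th basis vector. We have
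$$
\{\cdot,x^Q\}=x^Q\xi(AQ),\qquad[P_A,x^Q\xi(w)]=\pm\,x^Q\,\xi(AQ)\wedge\xi(w).
$$
Take a nonzero term of a Poisson field, with $Q\neq0$. Since $AQ\neq0$, the vectors $w$ and $AQ$ are proportional. If $Q_j=-1$, then $AQ$ is a nonzero multiple of the $j$-th basis vector, which contradicts ${}^tQAQ=0$. So $Q\in\mathbb N^n$ and the term is Hamiltonian. Every formal Poisson field is thus of the form $\xi(w)+\{\cdot,h\}$ with $h\in\m\hO$. The first formula also shows that the formal Casimir functions of $P_A$ are constant.

Now transport the $V_i$ by a formal isomorphism from $P$ to $P_A$. They become $\Lambda_i+\{\cdot,h_i\}$, with $\Lambda_i=\xi(w^i)$ and $h_i\in\m\hO$. As $P_A^{r+1}=0$, the exterior product of $P_A^r$ with any Hamiltonian field vanishes. Hence $P^r\wedge V_1\wedge\dots\wedge V_q$ becomes
$$
P_A^r\wedge\Lambda_1\wedge\dots\wedge\Lambda_q=c\,\xi_1\wedge\dots\wedge\xi_n,
$$
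and the constant $c$ is nonzero by hypothesis. So $(P_A,\Lambda)$ satisfies (H).

For the bracket that $(P_A,\Lambda)$ defines on $\hO[t]$, put $T_i=t_i+h_i$. The derivation $\{\cdot,T_i\}$ of $\hO$ is the transported field $V_i$. These fields commute, so the Jacobi identity shows that
$$
\{T_i,T_j\}=\Lambda_j(h_i)-\Lambda_i(h_j)+\{h_i,h_j\}
$$
is a Casimir function of $P_A$. It vanishes at the origin, hence it is zero. The formal isomorphism, extended by $t_i\mapsto T_i$, is therefore a formal equivalence between $(P_A,\Lambda)$ and $(P,V)$. We conclude by Theorem \ref{th2}.
\end{proof}

\section{Proof of Theorem \ref{th3}}

The field $Z_\varepsilon$ has divergence $1$ in the variables $(u,v)$. Hence $x\partial_x+Z_\varepsilon$ preserves the Poisson structure $x\,\partial_u\wedge\partial_v$, and $P_\varepsilon$ is a Poisson structure. We have
$$
P_\varepsilon^2=2x^2\,\partial_u\wedge\partial_v\wedge\partial_x\wedge\partial_y.
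$$

Consider the Euler-type equation
\begin{equation}\label{euler}
k-(v^2k)'=v^2.
\end{equation}
Its coefficients satisfy $k_0=k_1=0$, $k_2=1$ and $k_j=(j+1)k_{j-1}$ for $j\geq3$. So its only formal solution is the divergent series
$$
k(v)=\frac16\sum_{j\geq2}(j+1)!\,v^j.
$$
Put $U=u+k(v)$. By \eqref{euler},
$$
Z_1(U)=u-2uv+v^2+v^2k'=U-2Uv.
$$
The change of variables $(u,v)\mapsto(U,v)$ thus sends $Z_1$ to $Z_0$, and it preserves $\partial_u\wedge\partial_v$. It is therefore a formal isomorphism from $P_1$ to $P_0$.

Suppose that a holomorphic isomorphism from $P_0$ to $P_1$ exists. It preserves the degeneracy locus $H=\{x=0\}$. On $H$, the structure $P_\varepsilon$ restricts to $Z_\varepsilon\wedge\partial_y$, which vanishes exactly on the $y$-axis. For $P_0$, the surfaces $\{x=u=0\}$ and $\{x=v=0\}$ are smooth Poisson submanifolds, and they meet transversally in $H$. Their images have the same properties for $P_1$.

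Outside the $y$-axis, the tangent planes of these images are spanned by $Z_1$ and $\partial_y$. By continuity, both fields are tangent to them everywhere. The images are thus cylinders over two smooth transverse curves through the origin of the $(u,v)$-plane, both invariant under $Z_1$. At least one of these curves is the graph $u=\kappa(v)$ of a holomorphic function. Its invariance reads
$$
\kappa-2v\kappa+v^2=v^2\kappa'.
$$
So $-\kappa$ is a convergent solution of \eqref{euler}, which is impossible.\qed

\end{document}
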